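\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,dsfont,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\bar{\otimes}}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\scp}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cE}{\mathcal{E}}
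\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\Lone}{L^1}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\IndR}{\operatorname{Ind}_{\mathrm{R}}}
\newcommand{\IndK}{\operatorname{Ind}_{\mathrm{K}}}
\newcommand{\IndV}{\operatorname{Ind}_{\mathrm{V}}}
\numberwithin{equation}{section}

\begin{document}

\title{Induction from open quantum subgroups as extension by zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantar, Kasprzak, Skalski and So{\l}tan proved that the inductions of Rieffel, Kustermans and Vaes agree for an open quantum subgroup of a locally compact quantum group. We give a short proof of their theorem in full generality: each of the three procedures produces the minimal dilation of the given representation extended by zero. The embedding of the full group \cst-algebras and the conditional expectation, on which Rieffel's procedure rests, come out of the same identity.
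\end{abstract}

\maketitle

\section{Introduction}

A positive definite function on an open subgroup of a locally compact group stays positive definite when it is extended by zero (\cite[(32.43)]{HR}), and the GNS representation of the extension is induced from that of the original function (cf.~\cite{Blattner}). So one can recognize a representation induced from an open subgroup by its coefficients on a generating subspace. Rieffel's induction along a conditional expectation (\cite{Rieffel}) is the \cst-algebraic form of this observation.

For locally compact quantum groups there are two general induction procedures. That of Kustermans (\cite{Kus}) applies to representations on Hilbert spaces, and that of Vaes (\cite{VaesInd}) to representations on Hilbert \cst-modules. More concrete descriptions of the latter are known for discrete quantum groups (\cite{VV}) and have been studied for algebraic and bornological ones (\cite{Rivet}). Let now $\HH$ be an open quantum subgroup of $\GG$ in the sense of \cite{KKS}. Kalantar, Kasprzak, Skalski and So{\l}tan showed in \cite{KKSS} that $\cst(\HH)$ embeds in $\cst(\GG)$ as the range of a conditional expectation. Their main result is that the resulting Rieffel induction is equivalent to both general procedures.

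We reprove these statements by the classical method. For a representation $U$ of $\HH$, let $U^0$ be its extension by zero to $\GG$. If $Y$ is the representation induced from $U$ in the sense of either Kustermans or Vaes, we exhibit an isometry $j$ with generating range such that
\[
(\I\tens j^*)Y(\I\tens j)=U^0.
\]
In both cases the identity holds because the identity coset gives an invariant vector, and the range generates because of the invariance of the Haar weight. For the universal representation of $\HH$ the identity gives the embedding and the expectation at once. For general $U$ it says that $Y$ has the inner products prescribed by Rieffel.

The proof in \cite{KKSS} takes a longer route. It disintegrates the Haar weight, proves that the resulting weight on $\GG/\HH$ is invariant, builds a representation from that weight and identifies it with the canonical implementation. The embedding is then obtained by extending states, and the expectation by a further convolution argument. Finally an imprimitivity theorem is proved and applied twice, each time after computing the representation of $\HH$ on the fibre over the identity coset. None of these steps is needed here, and no result of \cite{KKSS} is used.

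We do owe several ingredients to \cite{KKSS}. Our two isometries appear, in slightly different form, in Section 5 of that paper, as do the commutant argument in the proof of Proposition \ref{propV} and the map $\rho$ in the proof of Proposition \ref{propK}. The part over $\HH$ of the identity above is computed for Kustermans's induction in the proof of \cite[Theorem 3.2]{KKSS}. Our last step is the usual uniqueness argument for minimal Stinespring dilations (\cite[Chapter 5]{Lance}), which also underlies \cite[Theorem 4.3]{KKSS}. Two related results, which we do not use, should be mentioned. Positive definiteness of $U^0$ for trivial $U$ is an instance of the correspondence between group-like projections and idempotent states in \cite{FK}. Lemma \ref{fixK} is close to a special case of Krajczok's theorem that canonical implementations respect morphisms of quantum groups (\cite{Kr}).

Section \ref{prel} contains the definitions and the results we quote. In Section \ref{coset} we find the two invariant vectors, in Section \ref{dil} we prove the identity above, and in Section \ref{equiv} we deduce the theorem.

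Scalar products are linear in the second variable, and $[X]$ denotes the closed linear span of $X$. We write $\odot$ and $\vtens$ for the algebraic and the von Neumann algebraic tensor products, and we use leg numbering. For an n.s.f.\ weight $\theta$ with GNS map $\Lambda_\theta$ defined on $\gN_\theta$, the \emph{Tomita operator} is the closure of $\Lambda_\theta(x)\mapsto\Lambda_\theta(x^*)$, $x\in\gN_\theta\cap\gN_\theta^*$. The antiunitary in its polar decomposition is the modular conjugation.

\section{Preliminaries}\label{prel}

This section fixes notation and describes the three constructions to be compared.

\subsection{Hilbert modules and Rieffel's construction}

We follow \cite{Lance}, writing $\cL$ for adjointable and $\cK$ for compact operators. A unital $*$-homomorphism from a von Neumann algebra to $\cL(\cE)$ is \emph{strict} if it is strong$^*$ continuous on the unit ball.

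Let $E:A\to A_0$ be a conditional expectation onto a \cst-subalgebra, and let $\phi$ be a non-degenerate representation of $A_0$ on a Hilbert $B$-module $\cE$. The module $\IndR(\cE)$ is the separated completion of $A\odot\cE$ for
\begin{equation}\label{rief}
\scp{a\tens e}{b\tens f}=\scp{e}{\phi(E(a^*b))f},
\end{equation}
and the induced representation of $A$ is left multiplication on the first factor.

\subsection{Locally compact quantum groups}

We use the left conventions of \cite{KV1,KV2}. A locally compact quantum group $\GG$ has coproduct $\Delta$ on $\Linf(\GG)$, left and right Haar weights $\ph,\psi$, and GNS map $\Lambda:\gN_\ph\to\Ltwo(\GG)$. The unitary $\ww\in\Linf(\GG)\vtens\Linf(\hh\GG)$ is given by
\begin{equation}\label{W}
\ww^*\bigl(\Lambda(a)\tens\Lambda(b)\bigr)=(\Lambda\tens\Lambda)\bigl(\Delta(b)(a\tens\I)\bigr),
\end{equation}
and $\Delta(x)=\ww^*(\I\tens x)\ww$. Only scalars satisfy $\Delta(x)=x\tens\I$, and $\Linf(\GG)\cap\Linf(\hh\GG)=\CC\I$.

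For $\omega\in\Lone(\GG)$ put $\lambda(\omega)=(\omega\tens\id)\ww$. Say that $\xi\in\Ltwo(\GG)$ \emph{represents} $\omega$ if $\omega(x^*)=\scp{\Lambda(x)}{\xi}$ for all $x\in\gN_\ph$. The GNS map $\hh\Lambda$ of the dual Haar weight is by definition the $\sigma$-strong$^*$--norm closure of the map $\lambda(\omega)\mapsto\xi$. Let $\hh T$ and $\hh J$ be its Tomita operator and modular conjugation, and let $J$ be the modular conjugation of $\ph$. The right regular representation of $\hh\GG$ is
\begin{equation}\label{V}
\hh\vv=(J\hh J\tens\I)\ww^*(\hh JJ\tens\I),
\end{equation}
and its slices $(\id\tens\omega)\hh\vv$ are weak$^*$ dense in $\Linf(\GG)'$.

For a Hilbert module $\cF$, the set $\Rep(\GG,\cF)$ consists of the unitaries $Y\in\cL(\C_0(\GG)\tens\cF)$ with $(\Delta\tens\id)Y=Y_{13}Y_{23}$. We let them act on $\Ltwo(\GG)\tens\cF$. Write $\cst(\GG)=\C_0^\uu(\hh\GG)$, and let $\Ww\in\M(\C_0(\GG)\tens\cst(\GG))$ be the universal representation (\cite{KusU}). The elements $\lambda^\uu(\omega)=(\omega\tens\id)\Ww$ are dense in $\cst(\GG)$, and $Y=(\id\tens\phi_Y)\Ww$ for a unique non-degenerate representation $\phi_Y$ of $\cst(\GG)$ on $\cF$. The corresponding objects for a second quantum group $\HH$ carry the index $\HH$.

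\subsection{Open quantum subgroups}

From now on $\HH$ is an \emph{open quantum subgroup} of $\GG$. This means that we are given a normal surjective $*$-homomorphism $\pi:\Linf(\GG)\to\Linf(\HH)$ intertwining the coproducts. Let $P$ be its central support, denoted $\I_\HH$ in \cite{KKS}. We identify $\Linf(\HH)$ with $P\Linf(\GG)$, so that $\pi(x)=Px$ and $\Delta_\HH(Px)=(P\tens P)\Delta(x)$. The restriction of $\omega\in\Lone(\GG)$ to $\Linf(\HH)$ is denoted by $\omega_\HH$. The morphism dual to $\pi$ is given by
\begin{equation}\label{piu}
\hh\pi^\uu\bigl(\lambda^\uu_\HH(\nu)\bigr)=\lambda^\uu(\nu\circ\pi),\qquad\nu\in\Lone(\HH),
\end{equation}
so it maps $\cst(\HH)$ into $\cst(\GG)$.

We take two facts from \cite[Proposition 2.7 and Theorem 3.6]{KKS}. First,
\begin{equation}\label{gl}
\Delta(P)(\I\tens P)=P\tens P=\Delta(P)(P\tens\I).
\end{equation}
Second, $\HH$ is closed: there is a normal unital embedding $\hh\pi:\Linf(\hh\HH)\to\Linf(\hh\GG)$ with $(\id\tens\hh\pi)\ww_\HH=(\pi\tens\id)\ww$.

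By \eqref{gl}, $\Delta_\HH(x)=\Delta(x)(P\tens\I)$ for $x\in\Linf(\HH)$. Hence $\ph$ restricts to a left Haar weight of $\HH$, which we take as $\ph_\HH$. Then $\Ltwo(\HH)=P\Ltwo(\GG)$. The inclusion $\iota:\Ltwo(\HH)\to\Ltwo(\GG)$ satisfies $\iota\iota^*=P$, $J\iota=\iota J_\HH$ and
\begin{equation}\label{Wi}
\ww(\iota\tens\I)=(\iota\tens\I)(\id\tens\hh\pi)(\ww_\HH),\qquad
\ww(\iota\tens\iota)=(\iota\tens\iota)\ww_\HH.
\end{equation}
The first formula restates the definition of $\hh\pi$, and the second is \eqref{W} for $a,b\in\gN_{\ph_\HH}$.

The right action of $\HH$ on $\GG$ is $\alpha(x)=\Delta(x)(\I\tens P)$. Its fixed point algebra is
\[
Q=\Linf(\GG/\HH)=\{y\in\Linf(\GG):\Delta(y)(\I\tens P)=y\tens P\}.
\]
We have $P\in Q$ and $\Delta(Q)\subset\Linf(\GG)\vtens Q$.

\subsection{Kustermans's construction}\label{defK}

Fix any n.s.f.\ weight $\theta$ on $Q$, with GNS triple $(\sH_\theta,\pi_\theta,\Lambda_\theta)$ and modular conjugation $J_\theta$. Put $\beta(y)=(\id\tens\pi_\theta)\Delta(y)$ for $y\in Q$, and
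\[
\Omega(x,\eta,y)=\beta(x^*)\bigl(\eta\tens\Lambda_\theta(y)\bigr),\qquad x,y\in\gN_\theta,\ \eta\in\Dom\hh T.
\]
By \cite[Lemma 3.11]{VaesImp}, these vectors span a core for the Tomita operator $\wt T$ of the dual weight on $\GG\ltimes Q$, and
\begin{equation}\label{tomita}
\wt T\,\Omega(x,\eta,y)=\Omega(y,\hh T\eta,x).
\end{equation}
If $\wt J$ is the corresponding modular conjugation, the \emph{canonical implementation} of $\beta$ is $\Upsilon=(\hh J\tens J_\theta)\wt J$. It is the adjoint of the unitary in \cite[Definition 3.6]{VaesImp}.

Let $U$ be a representation of $\HH$ on a Hilbert space $\sK$. For a Hilbert space $\sH$ set
\[
\cP_\sH=\{X\in\B(\sH)\vtens\Linf(\GG)\vtens\B(\sK):(\id\tens\alpha\tens\id)X=U_{34}^*X_{124}\},\qquad\cP=\cP_\CC.
\]
In \cite[Section 4]{Kus} one constructs a Hilbert space $\IndK(\sK)$ and, for $X\in\cP_\sH$, operators $X_*:\sH\tens\sH_\theta\tens\sK\to\sH\tens\IndK(\sK)$ such that
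\begin{equation}\label{star}
(X_*)^*X'_*=(\id\tens\pi_\theta\tens\id)(X^*X'),\qquad X,X'\in\cP_\sH.
\end{equation}
For $X\in\cP$ one has $(\I\tens X)_*=\I\tens X_*$, and the ranges of these $X_*$ span a dense subspace of $\IndK(\sK)$. The induced representation $\IndK(U)$ is determined by
\begin{equation}\label{indK}
\IndK(U)^*(\I\tens X_*)=\bigl((\Delta\tens\id)X\bigr)_*\Upsilon_{12}^*,\qquad X\in\cP.
\end{equation}
It is a unitary representation of $\GG$ when $\alpha$ is integrable (\cite[Sections 5 and 7]{Kus}). This is always the case here; see Remark \ref{integrable}.

\subsection{Vaes's construction}\label{defV}

The following is taken from \cite[Section 4]{VaesInd}. For $x\in\Linf(\hh\HH)'$ let $\hh\pi'(x)=\hh J\hh\pi(\hh J_\HH x\hh J_\HH)\hh J$, and let $\sN\supset\Linf(\hh\GG)$ be the commutant of the range of $\hh\pi'$. Define
\begin{gather*}
\cI=\{v\in\B(\Ltwo(\HH),\Ltwo(\GG)):vx=\hh\pi'(x)v\text{ for all }x\in\Linf(\hh\HH)'\},\\
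\alpha_\cI(v)=\hh\vv(v\tens\I)(\id\tens\hh\pi)(\hh\vv_\HH)^*.
\end{gather*}
If $v,v'\in\cI$, then $v^*v'\in\Linf(\hh\HH)$ and $v'v^*\in\sN$.

Let $U\in\Rep(\HH,\cE)$, where $\cE$ is a Hilbert $B$-module. There is a strict $*$-homomorphism $\pi_l:\Linf(\hh\HH)\to\cL(\Ltwo(\GG)\tens\cE)$ with
\begin{equation}\label{pil}
(\id\tens\pi_l)\ww_\HH=(\id\tens\hh\pi)(\ww_\HH)_{12}U_{13}.
\end{equation}
Form $\wt\cF=\cI\tens_{\pi_l}(\Ltwo(\GG)\tens\cE)$, with inner product $\scp{v\tens\zeta}{v'\tens\zeta'}=\scp{\zeta}{\pi_l(v^*v')\zeta'}$. This module carries
\begin{itemize}
\item the strict representation $\wt\pi_l(x)(v\tens\zeta)=xv\tens\zeta$ of $\sN$;
\item the representation $r(y)(v\tens\zeta)=v\tens(y\tens\I)\zeta$ of $\Linf(\hh\GG)'$;
\item the unitary $\hh U\in\cL(\wt\cF\tens\C_0(\hh\GG))$ of the product action of $\hh\GG$, given by
\begin{equation}\label{prod}
\hh U\bigl((v\tens\zeta)\tens a\bigr)=\alpha_\cI(v)\tens_{\pi_l\tens\id}\hh\vv_{13}(\zeta\tens a).
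\end{equation}
\end{itemize}
The module $\IndV(\cE)$ and the representation $Y=\IndV(U)$ on it are defined by an identification $\wt\cF=\Ltwo(\GG)\tens\IndV(\cE)$, provided by \cite[Proposition 3.7]{VaesInd}, under which
\begin{equation}\label{indV}
r(y)=y\tens\I,\qquad\hh U=\hh\vv_{13},\qquad\wt\pi_l(x)=Y(x\tens\I)Y^*\quad\bigl(x\in\Linf(\hh\GG)\bigr).
\end{equation}
The last formula is equivalent to $(\id\tens\wt\pi_l)\ww=\ww_{12}Y_{13}$.

\section{Invariance properties of the identity coset}\label{coset}

We first note that the translates of $\HH$ cover $\GG$.

\begin{lemma}\label{cover}
If $\mu\in\Lone(\GG)$ is positive and $(\id\tens\mu)\Delta(P)=0$, then $\mu=0$.
\end{lemma}

\begin{proof}
As $P$ is central, there is $0\leq x\leq P$ with $0<\psi(x)<\infty$. By right invariance, $\mu(\I)\psi(x)=\psi\bigl((\id\tens\mu)\Delta(x)\bigr)=0$.
\end{proof}

\begin{remark}\label{integrable}
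This also shows that $\alpha$ is integrable, so the general theorem of De Commer invoked in \cite{KKSS} is not required. Indeed, let $0\leq x\leq P$ with $\ph(x)<\infty$, let $\omega\in\Lone(\GG)$ be positive, and put $y=(\omega\tens\id)\Delta(x)$. Then $(\id\tens\ph_\HH)\alpha(y)=\ph(x)(\omega\tens\id)\Delta(P)$ is bounded. Letting $x$ increase to $P$, we see that no normal state vanishes on all such $y$.
\end{remark}

Modular conjugations enter the definitions of $\cI$ and $\Upsilon$. The following standard fact is all we need to handle them.

\begin{lemma}\label{polar}
Let $T_k=J_k|T_k|$ be Tomita operators on $\sH_k$, $k=1,2$. If $w\in\B(\sH_1,\sH_2)$ satisfies $wT_1\subset T_2w$ and $w^*T_2\subset T_1w^*$, then $wJ_1=J_2w$.
\end{lemma}

\begin{proof}
The self-adjoint operator $\left(\begin{smallmatrix}0&w^*\\w&0\end{smallmatrix}\right)$ commutes with $T=T_1\oplus T_2$. Hence it commutes with $T^*$, with $|T|$, and finally with $J_1\oplus J_2$.
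\end{proof}

In Vaes's construction the invariant vector is $\iota$ itself.

\begin{lemma}\label{fixV}
The inclusion $\iota$ has the following properties:
\begin{enumerate}
\item $\iota^*\lambda(\omega)\iota=\lambda_\HH(\omega_\HH)$ for $\omega\in\Lone(\GG)$;
\item $\iota\hh T_\HH\subset\hh T\iota$, $\;\iota^*\hh T\subset\hh T_\HH\iota^*$ and $\hh J\iota=\iota\hh J_\HH$;
\item $\iota\in\cI$ and $\alpha_\cI(\iota)=\iota\tens\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{gl} and \eqref{Wi},
\[
(\I\tens P)\ww(\I\tens P)=\ww\Delta(P)(\I\tens P)=\ww(P\tens P)=(\iota\tens\iota)\ww_\HH(\iota\tens\iota)^*.
\]

(2) If $\xi$ represents $\nu\in\Lone(\HH)$, then $\iota\xi$ represents $\nu\circ\pi$. If $\xi$ represents $\omega\in\Lone(\GG)$, then $\iota^*\xi$ represents $\omega_\HH$. Using (1) and taking closures, we get
\[
\hh\Lambda(\hh\pi(x))=\iota\hh\Lambda_\HH(x),\qquad\hh\Lambda_\HH(\iota^*y\iota)=\iota^*\hh\Lambda(y)
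\]
for $x\in\Dom\hh\Lambda_\HH$ and $y\in\Dom\hh\Lambda$. The maps $\hh\pi$ and $y\mapsto\iota^*y\iota$ preserve adjoints, which gives the two inclusions. Now apply Lemma \ref{polar}.

(3) Comparing the two formulas in \eqref{Wi} gives $\hh\pi(x)\iota=\iota x$ for $x\in\Linf(\hh\HH)$, so $\iota\in\cI$ by (2). Since $\iota$ intertwines both pairs of modular conjugations, \eqref{V} and the first formula in \eqref{Wi} give $\hh\vv(\iota\tens\I)=(\iota\tens\I)(\id\tens\hh\pi)(\hh\vv_\HH)$.
\end{proof}

In Kustermans's construction the invariant vector is the point mass at the identity coset.

\begin{lemma}\label{fixK}
The projection $p=\pi_\theta(P)$ has rank one, and $\Upsilon(P\tens p)=P\tens p$.
\end{lemma}

\begin{proof}
For $y\in Q$ we have $\Delta_\HH(Py)=Py\tens P$, so $Py=\eps(y)P$ for a normal character $\eps$ of $Q$. Choosing $y\in\gN_\theta$ with $\eps(y)\neq0$ shows that $P\in\gN_\theta$. Write $\Lambda_\theta(P)=c\,\xi_0$ with $c>0$ and $\|\xi_0\|=1$. Then $p\Lambda_\theta(y)=c\,\eps(y)\xi_0$, so $p$ is the projection onto $\CC\xi_0$. Also $J_\theta\xi_0=\xi_0$, because $P$ is a central projection.

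Define $w:\Ltwo(\HH)\to\Ltwo(\GG)\tens\sH_\theta$ by $w\eta=\iota\eta\tens\xi_0$. The definition of $Q$ gives $\beta(y)w=\eps(y)w$. Therefore
\[
c\,w\eta=\Omega(P,\iota\eta,P),\qquad w^*\Omega(x,\eta',y)=c\,\overline{\eps(x)}\,\eps(y)\,\iota^*\eta'
\]
for $\eta\in\Dom\hh T_\HH$, $\eta'\in\Dom\hh T$ and $x,y\in\gN_\theta$. By \eqref{tomita} and Lemma \ref{fixV}(2), the first formula gives $w\hh T_\HH\subset\wt Tw$ and the second gives $w^*\wt T\subset\hh T_\HH w^*$. Lemma \ref{polar} yields $\wt Jw=w\hh J_\HH=(\hh J\tens J_\theta)w$, that is, $\Upsilon w=w$. It remains to note that $ww^*=P\tens p$.
\end{proof}

\section{Induced representations as minimal dilations}\label{dil}

We now show that the constructions of Vaes and Kustermans solve the same dilation problem.

\begin{definition}
The \emph{extension by zero} of $U\in\Rep(\HH,\cE)$ is the operator $U^0=(\iota\tens\I)U(\iota^*\tens\I)$ on $\Ltwo(\GG)\tens\cE$. A \emph{dilation} of $U^0$ is a representation $Y\in\Rep(\GG,\cF)$ together with an isometry $j\in\cL(\cE,\cF)$ such that
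\begin{equation}\label{D}
(\I\tens j^*)Y(\I\tens j)=U^0.
\end{equation}
It is \emph{minimal} if the submodule $\cF_0=[\phi_Y(\cst(\GG))j\cE]$ equals $\cF$.
\end{definition}

Slicing \eqref{D} gives
\begin{equation}\label{Dslice}
j^*\phi_Y\bigl(\lambda^\uu(\omega)\bigr)j=\phi_U\bigl(\lambda_\HH^\uu(\omega_\HH)\bigr),\qquad\omega\in\Lone(\GG).
\end{equation}
Note also that $j\cE\subset\cF_0$, and that $\Ltwo(\GG)\tens\cF_0$ is invariant under $Y$ and $Y^*$, since $\Ww$ is a multiplier of $\cK(\Ltwo(\GG))\tens\cst(\GG)$.

\subsection{The case of $\IndV$}

\begin{proposition}\label{propV}
Let $U$ be a representation of $\HH$ on a Hilbert $B$-module $\cE$. There is an isometry $j$ such that $(\IndV(U),j)$ is a minimal dilation of $U^0$.
\end{proposition}

\begin{proof}
Write $Y=\IndV(U)$ and $\cF=\IndV(\cE)$. By Lemma \ref{fixV}(3) we may define
\[
S:\Ltwo(\GG)\tens\cE\longrightarrow\wt\cF=\Ltwo(\GG)\tens\cF,\qquad S\zeta=\iota\tens\zeta.
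\]
This is an isometry with adjoint $v\tens\zeta\mapsto\pi_l(\iota^*v)\zeta$. In particular
\begin{equation}\label{SS}
S^*\wt\pi_l(x)S=\pi_l(\iota^*x\iota)\quad(x\in\sN),\qquad SS^*=\wt\pi_l(P).
\end{equation}

The operators $y\in\B(\Ltwo(\GG))$ with $(y\tens\I)S=S(y\tens\I)$ form an algebra. It is weak$^*$ closed, as one sees by composing inner products with states of $B$. It contains $\Linf(\hh\GG)'$ by the definition of $r$. Since $\alpha_\cI(\iota)=\iota\tens\I$, formulas \eqref{prod} and \eqref{indV} give $\hh\vv_{13}(S\tens\I)=(S\tens\I)\hh\vv_{13}$, so it also contains $\Linf(\GG)'$. Hence it is all of $\B(\Ltwo(\GG))$, and $S=\I\tens j$ for an isometry $j\in\cL(\cE,\cF)$.

Apply the first formula in \eqref{SS} to the elements $x=\lambda(\omega)$. By Lemma \ref{fixV}(1), \eqref{pil} and \eqref{Wi}, it becomes
\[
\ww_{12}\bigl((\I\tens j^*)Y(\I\tens j)\bigr)_{13}=\ww_{12}U^0_{13}.
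\]
Cancelling $\ww_{12}$ proves \eqref{D}.

For minimality, let $D\subset\sN$ be the \cst-algebra generated by all $xPx^*$ with $x\in\Linf(\hh\GG)$. Since
\[
\wt\pi_l(xPx^*)=Y(x\tens\I)Y^*(\I\tens jj^*)\wt\pi_l(x^*),
\]
we have $\wt\pi_l(D)\wt\cF\subset\Ltwo(\GG)\tens\cF_0$. If $\xi\in\Ltwo(\GG)$ and $D\xi=0$, then $P\Linf(\hh\GG)\xi=0$. Thus $\Delta(P)=\ww^*(\I\tens P)\ww$ vanishes on $\Ltwo(\GG)\tens\xi$, and $\xi=0$ by Lemma \ref{cover}. So an approximate unit $(d_i)$ of $D$ tends strongly to $\I$. By strictness, $\wt\pi_l(d_i)$ also tends strongly to $\I$, whence $\cF_0=\cF$.
\end{proof}

\subsection{The case of $\IndK$}

\begin{proposition}\label{propK}
Let $U$ be a representation of $\HH$ on a Hilbert space $\sK$. There is an isometry $j$ such that $(\IndK(U),j)$ is a minimal dilation of $U^0$.
\end{proposition}

\begin{proof}
Write $Y=\IndK(U)$, $X=(U^0)^*$ and $Z=(\Delta\tens\id)X$. Then $X^*X=XX^*=P\tens\I$, and \eqref{gl} gives
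\begin{equation}\label{Z}
(\I\tens P\tens\I)Z=(\Delta_\HH\tens\id)(U^*)=X_{23}X_{13}.
\end{equation}
This says that $X\in\cP$. By \eqref{star}, $(X_*)^*X_*=p\tens\I$. So if $\xi_0$ is a unit vector spanning $p\sH_\theta$, then $je=X_*(\xi_0\tens e)$ defines an isometry $j:\sK\to\IndK(\sK)$ with $jj^*=X_*(X_*)^*$. Using \eqref{indK} and \eqref{star}, then \eqref{Z}, and then Lemma \ref{fixK}, we obtain
\begin{align*}
(\I\tens X_*)^*Y^*(\I\tens X_*)&=(\id\tens\pi_\theta\tens\id)(X_{23}^*Z)\Upsilon_{12}^*\\
&=X_{13}(P\tens p\tens\I)\Upsilon_{12}^*=X_{13}(\I\tens p\tens\I).
\end{align*}
Compressing the second leg to $\CC\xi_0$ and taking adjoints proves \eqref{D}.

For minimality, let $Q$ act on $\IndK(\sK)$ by left multiplication: $\rho(y)X'_*=((y\tens\I)X')_*$ for $X'\in\cP$. By \eqref{star}, $\rho$ is a well-defined normal unital representation. For $X',X''\in\cP$ and $a\in\Linf(\GG)\vtens Q$ we have
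\[
(\I\tens X'_*)^*\,(\id\tens\rho)(a)\,(\I\tens X''_*)=(\id\tens\pi_\theta\tens\id)\bigl((X'_{23})^*a_{12}X''_{23}\bigr),
\]
since both sides are normal in $a$ and agree on elementary tensors. Take $a=\Delta(P)$, so that $a_{12}=ZZ^*$. By \eqref{star} the right side is then $(\I\tens X'_*)^*Z_*(Z_*)^*(\I\tens X''_*)$. Together with \eqref{indK} this shows
\[
(\id\tens\rho)\Delta(P)=Z_*(Z_*)^*=Y^*(\I\tens jj^*)Y.
\]
The range of this projection lies in $\Ltwo(\GG)\tens\cF_0$. Given $\zeta\perp\cF_0$, extend $y\mapsto\scp{\zeta}{\rho(y)\zeta}$ from $Q$ to a positive $\mu\in\Lone(\GG)$. Then $(\id\tens\mu)\Delta(P)=0$, and Lemma \ref{cover} gives $\|\zeta\|^2=\mu(\I)=0$.
\end{proof}

\section{Equivalence of the three inductions}\label{equiv}

Both the setting for Rieffel's construction and the main theorem now follow from \eqref{Dslice}. The first statement recovers \cite[Theorem 3.2 and Proposition 3.3]{KKSS}.

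\begin{theorem}\label{embed}
Let $\HH$ be an open quantum subgroup of a locally compact quantum group $\GG$. There is a completely positive contraction $E:\cst(\GG)\to\cst(\HH)$ such that
\[
E\bigl(\lambda^\uu(\omega)\bigr)=\lambda_\HH^\uu(\omega_\HH)\quad\bigl(\omega\in\Lone(\GG)\bigr),\qquad E\circ\hh\pi^\uu=\id.
\]
In particular $\hh\pi^\uu$ is injective, and $\hh\pi^\uu\circ E:\lambda^\uu(\omega)\mapsto\lambda^\uu(P\cdot\omega)$ is a conditional expectation onto its range.
\end{theorem}

\begin{proof}
Apply Proposition \ref{propV} to $U=\Ww_\HH$, acting on the Hilbert $\cst(\HH)$-module $\cE=\cst(\HH)$. Here $\phi_U$ is the inclusion of $\cst(\HH)$ in $\cL(\cE)=\M(\cst(\HH))$. Put $E(a)=j^*\phi_Y(a)j$, where $Y=\IndV(U)$. The first formula is \eqref{Dslice}, and it shows that $E$ takes values in $\cst(\HH)$. The second follows from \eqref{piu}, because $(\nu\circ\pi)_\HH=\nu$.
\end{proof}

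We may thus regard $\cst(\HH)$ as a subalgebra of $\cst(\GG)$. For $U\in\Rep(\HH,\cE)$, let $\IndR(U)$ be the representation of $\GG$ obtained by inducing $\phi_U$ along $E$. We arrive at the main result of \cite[Section 5]{KKSS}.

\begin{theorem}\label{main}
Let $\HH$ be an open quantum subgroup of a locally compact quantum group $\GG$, and let $U$ be a unitary representation of $\HH$ on a Hilbert module $\cE$ over an arbitrary \cst-algebra $B$. Then $\IndR(U)$ and $\IndV(U)$ are unitarily equivalent. If $\cE$ is a Hilbert space, both are unitarily equivalent to $\IndK(U)$.
\end{theorem}

\begin{proof}
By Propositions \ref{propV} and \ref{propK}, it suffices to show that $\IndR(U)$ is equivalent to $Y$ for every minimal dilation $(Y,j)$ of $U^0$, say on $\cF$. By \eqref{Dslice} and density, $j^*\phi_Y(a)j=\phi_U(E(a))$ for all $a\in\cst(\GG)$. Hence
\[
\scp{\phi_Y(a)je}{\phi_Y(b)jf}=\scp{e}{\phi_U(E(a^*b))f},\qquad a,b\in\cst(\GG),\ e,f\in\cE.
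\]
By \eqref{rief}, the map $a\tens e\mapsto\phi_Y(a)je$ extends to a $B$-linear map $\IndR(\cE)\to\cF$ preserving inner products. It is onto by minimality, hence unitary, and it carries left multiplication by $\cst(\GG)$ to $\phi_Y$.
\end{proof}

\end{document}
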